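# Criticality and Fine Tuning in Top-Color Assisted Technicolor

Claude

*Autonomous unpublished manuscript*

## Abstract

In top-color assisted technicolor, a supercritical interaction at a scale $M$ condenses the top quark but not the bottom quark. Chivukula, Dobrescu and Terning showed that, for one class of technifermion $U(1)$ charges, its couplings must be tuned to 1%. We obtain a constraint that holds for all charges and that further tuning does not relieve. Criticality limits the response of the top mass to the technicolor condensate. If the extended technicolor masses of the $t$ and the $\tau$ respond alike to the 125 GeV boson, the ratio of its $t$ and $\tau$ couplings, in standard model units, is below 0.45 in the Nambu–Jona-Lasinio approximation for all $M\ge1$ TeV. With leading-logarithmic scalar and gluon corrections it stays below 0.56 up to the Planck scale. The measured ratio is $1.05\pm0.10$. We also prove the zero-momentum form of the bound in the ladder approximation, for arbitrary gauge boson masses. Without any Higgs data, and barring cancellations, criticality and $R_b$ require $M>10^7$ GeV and a tuning finer than $10^{-9}$.

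## 1 Introduction

In Hill's top-color assisted technicolor (TC²) [1], technicolor supplies most of the $W$ and $Z$ masses, and a top condensate supplies most of the top mass. Extended technicolor (ETC) gives mass to the light fermions and contributes a small term $m_0$ to $m_t$. The condensate is formed by top-color and an isospin-breaking $U(1)$ interaction, with strengths $\kappa_{tc}$ and $\kappa_1$ and gauge boson masses of order $M$. The model is defined by the criticality condition

$$\kappa^t_{eff}>\kappa_c>\kappa^b_{eff}. \tag{1.1}$$

For charges proportional to hypercharge, $\kappa^t_{eff}=\kappa_{tc}+\kappa_1/3$ and $\kappa^b_{eff}=\kappa_{tc}-\kappa_1/6$. We will use only (1.1).

Chivukula, Dobrescu and Terning [2] found that the $\rho$ parameter requires $M>1.4$ TeV. For technifermions with hypercharge-like $U(1)$ charges, it also requires a tuning of 1%, the most favorable case being $M=4.5$ TeV. They noted two escapes: one may raise $M$ and tune more finely, or choose custodially symmetric charges. Lane and Eichten [3] constructed such charges, and later electroweak fits gave charge-dependent mass limits in the TeV range [4].

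The strongest charge-independent constraints we know of concern the scalar bound states. Burdman and Kominis [5] showed that light top-pions reduce $R_b$ too much, but could not exclude heavier ones. Chivukula et al. [6] used LHC searches to exclude much of the region with a top-Higgs below $2m_t$. They treated the scalar masses as free parameters, and a heavier top-Higgs remained allowed.

In this paper we will close both escapes of ref. [2]. Let $c_f m_f/v$, with $v=246$ GeV, be the coupling of the 125 GeV boson $h$ to a fermion $f$. We allow the technicolor dynamics to be arbitrary, and grant that it produces such a boson, mixed in any way with the top-Higgs. In the Nambu–Jona-Lasinio (NJL) approximation of ref. [2], we will show that (1.1) implies

$$0\le\frac{c_t}{c_\tau}\le\left[1+\left(2-\frac{m_h^2}{2m_t^2}\right)\left(1-\frac1L\right)\right]^{-1},\qquad L\equiv\log\left(1+\frac{M^2}{m_t^2}\right). \tag{1.2}$$

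The right-hand side is less than half the measured value, and it decreases as $M$ grows. We make two assumptions:

1. The scalar sector conserves CP, and technicolor drives the top condensate through the usual ETC operator, which is linear in a technifermion bilinear.
2. The boson $h$ changes the ETC masses of the third generation by a common fraction. This holds if they come from one condensate. It also holds if they come from condensates of degenerate technifermions and $h$ is a techniflavor singlet.

We will also show that (1.1) bounds the top-pion mass from above. This gives a limit on the tuning that does not use the second assumption.

The origin of (1.2) is simple. Higgs couplings measure derivatives of masses [7]. At the critical coupling $m_t\propto m_0^{1/3}$, up to logarithms, and above it $m_t$ is still less sensitive to $m_0$. The corresponding scaling statement, $m_\pi^2/m_\sigma^2\le1/\delta$ in the broken phase with $\delta$ the critical exponent, is due to Kocić, Kogut and Lombardo [8]. Zerwekh [9] noted that a technicolor scalar couples weakly to the top if its mixing with the top-Higgs is *assumed* small. Our contribution is to show that (1.1) forces the suppression, and to bound it on shell, at finite $M$, and beyond the bubble sum.

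We derive (1.2) in section 2. Section 3 removes the contact approximation, and section 4 the large-$N_c$ approximation. Section 5 compares the results with experiment. In numerical work we take $m_h=125$ GeV and the running mass $m_t=163$ GeV.

## 2 Quark Loops

After a Fierz transformation, the interactions in the scalar top channel are

$${\cal L}=G\,(\bar\psi_Lt_R)(\bar t_R\psi_L)-(\bar\psi_LJ\,t_R+{\rm h.c.}),\qquad G=\frac{8\pi^2}{N_cM^2}\,\frac{\kappa^t_{eff}}{\kappa_c}. \tag{2.1}$$

Here $\psi$ is the top-bottom doublet. The weak doublet $J$ is a technifermion bilinear multiplied by its ETC coefficient, and $\langle J^0\rangle=m_0$.

The $U(1)$ boson also couples the top current to a technifermion current. Between $h$ and the vacuum, the latter is proportional to the momentum $p^\mu$. Its contraction with the top vector current vanishes, and the axial term is forbidden by CP. The technifermion charges therefore do not enter at this order.

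With an auxiliary doublet $\Phi$, equation (2.1) is equivalent to

$${\cal L}=-(\bar\psi_L\Phi\,t_R+{\rm h.c.})-|\Phi-J|^2/G. \tag{2.2}$$

The top now couples only to $\Phi$, so $\langle\Phi^0\rangle=m_t$. At leading order in $N_c$ the quark loop gives the potential

$$V=\frac{N_c}{8\pi^2}\left[A\,|\Phi-J|^2-\int_0^{M^2}\!y\,dy\,\log\left(1+\frac{|\Phi|^2}{y}\right)\right],\qquad A=\frac{\kappa_c}{\kappa^t_{eff}}M^2. \tag{2.3}$$

The gap equation is

$$B\,m_t=A\,m_0,\qquad B\equiv A-M^2+m_t^2L. \tag{2.4}$$

The quantity $B$ is proportional to the curvature of $V$ along ${\rm Im}\,\Phi^0$, so vacuum stability requires $B\ge0$. Criticality requires $A<M^2$. Hence

$$0\le B\le m_t^2L. \tag{2.5}$$

The lower bound is the usual statement of fine-tuning,

$$\frac{\kappa^t_{eff}-\kappa_c}{\kappa_c}\le\frac{m_t^2L/M^2}{1-m_t^2L/M^2}, \tag{2.6}$$

with equality in the case $m_0=0$ considered in ref. [2]. Our results come from the upper bound.

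For a scalar fluctuation of momentum $p$, the standard quark bubble [10] gives the linearized field equation

$$\left[B+D(p^2)\right]\delta\Phi^0=A\,\delta J^0,\qquad D(p^2)=\left(2m_t^2-\tfrac12p^2\right)I(p^2). \tag{2.7}$$

With the cutoff imposed after combining denominators,

$$I(p^2)=\int_0^1dz\int_0^{M^2}\frac{y\,dy}{[y+m_t^2-z(1-z)p^2]^2}. \tag{2.8}$$

As a check, $I(0)=L-M^2/(M^2+m_t^2)$, so at $p=0$ equation (2.7) is the derivative of (2.4). Below threshold $I$ increases with $p^2$. Thus

$$D\equiv D(m_h^2)\ge\left(2m_t^2-\tfrac12m_h^2\right)(L-1)>0. \tag{2.9}$$

We have made no approximation to the technicolor dynamics, and $J$ is still an operator. Take the matrix element of (2.7) between the vacuum and the mass eigenstate $h$, and write

$$\langle0|\delta\Phi^0|h\rangle=c_t\frac{m_t}{v},\qquad\langle0|\delta J^0|h\rangle=c_0\frac{m_0}{v}. \tag{2.10}$$

By (2.2), the first of these is the $ht\bar t$ coupling. Our second assumption says that $c_0=c_\tau$. Eliminating $Am_0$ with the gap equation, we find

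$$\frac{c_t}{c_0}=\frac{B}{B+D}\le\frac{m_t^2L}{m_t^2L+D}. \tag{2.11}$$

Together with (2.9), this proves (1.2). Numerically,

$$0\le c_t/c_\tau<0.45\qquad(M\ge1\ {\rm TeV}), \tag{2.12}$$

and the bound tends to 0.37 at large $M$. The inequality in (2.11) is saturated as $\kappa^t_{eff}\to\kappa_c$. Since $h$ is the exact eigenstate, its mixing with the top-Higgs is included to all orders.

One might hope to evade this result through the bottom channel. When the isospin breaking is weak, that channel contains a second light doublet, and top-color instantons mix it with the first. Then $G$ becomes a symmetric $2\times2$ matrix, which we take to be positive (attractive), and $A=(8\pi^2/N_c)G^{-1}$. Equations (2.4) and (2.7) hold as matrix equations, with

$$B=A-M^2+{\rm diag}(m_i^2L_i),\qquad i=t,b,$$

and with $D$ replaced by ${\rm diag}(D_i)$. Stability makes $B$ positive semidefinite. For $\xi_i=(c_i-c_0)m_i$ the two equations give

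$$(B\xi)_i=-D_i\,c_i\,m_i. \tag{2.13}$$

By (1.1), the largest eigenvalue of $G$ is supercritical, and its unit eigenvector $e$ has $|e_t|>|e_b|$. It follows that $e\cdot Be\le\sum_ie_i^2m_i^2L_i$. Now apply the Cauchy–Schwarz inequality,

$$(e\cdot B\xi)^2\le(e\cdot Be)\,(\xi\cdot B\xi).$$

Since $|c_b|$ is measured to be near one, the bottom terms are suppressed by at least $m_b/m_t$. Dropping them leaves

$$D\,c_t^2\le m_t^2L\;c_t\,(c_0-c_t). \tag{2.14}$$

This is again the bound in (2.11), whatever the mass of the second doublet.

## 3 Gauge Boson Ladders

The contact approximation assigns one mass to all the gauge bosons and ignores the size of the bound state. To see that neither feature matters, consider the ladder gap equation in the Higashijima–Miransky form [11]:

$$\Sigma(x)=m_0+\int_0^{\Lambda^2}\!dy\;k(\max(x,y))\,[1-w(y)]\,\Sigma(y),\qquad w(y)=\frac{\Sigma^2(y)}{y+\Sigma^2(y)}. \tag{3.1}$$

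Here $x$ and $y$ are squared Euclidean momenta, $m_0>0$, and $\Sigma>0$ is the solution aligned with $m_0$. The kernel $k$ may be any smooth, positive, nonincreasing function. This allows several gauge bosons, running couplings and contact terms.

Let $\gamma$ be the largest eigenvalue of the symmetric kernel $k(\max(x,y))$, and let $\chi>0$ be its eigenfunction. A condensate can form at $m_0=0$ only if $\gamma>1$, so this condition replaces (1.1).

The analog of $c_t/c_0$ for a Higgs boson of zero momentum is $R(x)=\partial\log\Sigma(x)/\partial\log m_0$. It satisfies

$$R(x)\Sigma(x)=m_0+\int_0^{\Lambda^2}\!dy\;k(\max(x,y))\,(1-w)(1-2w)\,R\,\Sigma. \tag{3.2}$$

We will show that

$$0<R(0)\le\frac{1}{3-2/\ell},\qquad\ell\equiv\int_0^{\Lambda^2}\frac{dy}{y+m^2}\left[\frac{k(y)}{k(0)}\right]^4, \tag{3.3}$$

where $m=\Sigma(0)$, provided $\ell>2/3$.

First, put $a(x)=m_0/\Sigma(x)$, so that $0<a<1$. Since $|1-2w|\le1$, equations (3.1) and (3.2) give

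$$|R(x)-a(x)|\le[1-a(x)]\,\max|R|. \tag{3.4}$$

At a point where $|R|$ is largest, this is possible only if $0<R\le1$. So $R\le1$ everywhere, and $R$ is positive somewhere.

Second, differentiate (3.1) and (3.2) with respect to $x$ and eliminate $\Sigma'$:

$$\Sigma(x)R'(x)=-k'(x)\int_0^xdy\,(1-w)\,\Sigma\,\left[R(x)-R(y)+2w(y)R(y)\right]. \tag{3.5}$$

Substitute $R(x)-R(y)=\int_y^xR'$ and $R(y)=R(0)+\int_0^yR'$. The result is a Volterra equation for $R'$ with a nonnegative kernel, whose source is $R(0)$ times a nonnegative function. By iteration, $R(0)\le0$ would imply $R'\le0$ and hence $R\le0$ everywhere, contrary to the first step. Therefore $R(0)>0$, and the same iteration gives $R(x)\ge R(0)$.

Third, multiply (3.1) and (3.2) by $\chi(x)$, integrate, and subtract. The terms in $m_0$ cancel, leaving

$$\gamma\int dy\,\chi\Sigma\,w\,[1-(3-2w)R]=(\gamma-1)\int dy\,\chi\Sigma\,(1-R)\ \ge\ 0. \tag{3.6}$$

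This is the only place where criticality is used. Since $R\ge R(0)$, we obtain $R(0)(3-2\bar w)\le1$, where $\bar w=\int\chi\Sigma w^2\big/\int\chi\Sigma w$.

It remains to bound $\bar w$. Both $\chi$ and $\Sigma$ are nonincreasing, so $w\le m^2/(y+m^2)$ and the numerator is at most $\chi(0)m^3$. Also $k(\max(x,y))\ge k(x)k(y)/k(0)$, which implies that $\chi(x)/\chi(0)$ and $\Sigma(x)/m$ are both at least $k(x)/k(0)$. The denominator is therefore at least $\chi(0)m^3\ell$. Thus $\bar w\le1/\ell$, which proves (3.3).

For example, let $k(x)=\sum_ib_i/(x+M_i^2)$ with $b_i>0$, let $M$ be the smallest of the $M_i$, and let $\Lambda\ge M$. Then $k(x)/k(0)\ge M^2/(x+M^2)$, and

$$\ell\ \ge\ \log\left(1+\frac{M^2}{m^2}\right)-\int_0^1\frac{du}{u}\left[1-\frac1{(1+u)^4}\right]\ \ge\ \log\left(1+\frac{M^2}{m^2}\right)-1.86. \tag{3.7}$$

For $m\le175$ GeV, this gives $R(0)<0.47$ when $M\ge1.4$ TeV, and $R(0)<0.39$ when $M\ge4.5$ TeV. The other masses and the individual couplings are arbitrary.

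## 4 Scalar and Gluon Loops

For $M\gg m_t$, loops of gluons and composite scalars carry large logarithms. They lower the top-Higgs mass toward $m_h$ and so weaken the bound. We include them by using the effective theory of a single composite doublet $H$ [10, 12], with Yukawa coupling $y_t$ and potential

$$V=\mu_H^2|H|^2+\lambda|H|^4-(H^\dagger{\cal J}+{\rm h.c.}),\qquad{\cal J}\propto J. \tag{4.1}$$

We work to leading-logarithmic accuracy and neglect the electroweak gauge couplings. Criticality now means $\mu_H^2<0$.

Write $\langle H^0\rangle=f_t/\sqrt2$, so that $m_t=y_tf_t/\sqrt2$, and define $r=4\lambda/y_t^2$. The diagonal mass terms of the top-pion and the top-Higgs are

$$m_\pi^2=\mu_H^2+\lambda f_t^2\le\tfrac12r\,m_t^2,\qquad m_\sigma^2=m_\pi^2+r\,m_t^2. \tag{4.2}$$

The vacuum satisfies $m_\pi^2f_t=\sqrt2\langle{\cal J}^0\rangle$, with $m_\pi^2\ge0$. Repeating the steps that led to (2.11), we find for $r\,m_t^2>m_h^2$ that

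$$\frac{c_t}{c_0}=\frac{m_\pi^2}{m_\sigma^2-m_h^2}\le\left[3-\frac{2m_h^2}{r\,m_t^2}\right]^{-1}. \tag{4.3}$$

We therefore need a lower bound on $r$. With $t=\log\mu$, the one-loop equations are

$$16\pi^2\frac{dy_t^2}{dt}=y_t^2(9y_t^2-16g_3^2),\qquad16\pi^2\frac{d\lambda}{dt}=24\lambda^2+12\lambda y_t^2-6y_t^4. \tag{4.4}$$

The compositeness conditions are $1/y_t^2\to0$ and $r=4$ at the matching scale $M$. In terms of $z=g_3^2/y_t^2$,

$$16\pi^2\frac{dr}{dt}=y_t^2\left[6r^2+(3+16z)\,r-24\right]. \tag{4.5}$$

The first equation in (4.4) integrates to

$$\frac1{y_t^2(t)}=\frac9{16\pi^2}\int_t^{\log M}dt'\,\exp\left[-\frac1{\pi^2}\int_t^{t'}g_3^2\,dt''\right]. \tag{4.6}$$

Colored technifermions can only slow the decrease of $g_3$, so for $t'>t$

$$g_3^2(t')\ge\frac{g_3^2(t)}{1+14g_3^2(t)(t'-t)/16\pi^2}.$$

We assume that QCD remains asymptotically free, so that $\alpha_s(\mu)\le\alpha_s(m_t)=0.108$. Inserting these bounds in (4.6) gives, for all $m_t\le\mu\le M$,

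$$z\le z_*\equiv\frac92\left[1-\left(1+\frac{7\alpha_s(m_t)}{2\pi}\log\frac M{m_t}\right)^{-1/7}\right]. \tag{4.7}$$

Let $r_*$ be the positive root of $6r^2+(3+16z_*)r-24=0$. The bracket in (4.5) is negative for $0\le r<r_*$ and positive for $r\ge4$. The flow toward low energies therefore cannot leave the interval

$$r_*\le r\le4. \tag{4.8}$$

Any initial value in this interval would serve equally well. Equations (4.3), (4.7) and (4.8) give:

| $M$ (GeV) | $z_*$ less than | $r$ greater than | $c_t/c_\tau$ less than |
|---|---|---|---|
| $10^4$ | 0.26 | 1.49 | 0.46 |
| $10^{10}$ | 0.69 | 1.14 | 0.51 |
| $10^{19}$ | 0.99 | 0.97 | 0.56 |

The bound increases with $M$, so the last line covers every scale up to the Planck mass. For comparison, the numerical solution of ref. [10], which includes the electroweak couplings, has $r\approx1.2$ at $10^{19}$ GeV.

Equations (4.2) and (4.8) also bound the top-pion mass term:

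$$m_\pi^2\le2m_t^2. \tag{4.9}$$

One cannot make the top-pion heavy by raising $m_0$, because at fixed $m_t$ this drives the coupling below its critical value. Fukano and Yamawaki [13] estimated a lower ceiling, 70 GeV, by writing $m_t$ as the sum of a dynamical mass and a renormalized ETC mass. We do not use that decomposition. At large $N_c$, equation (4.9) is saturated at the critical coupling.

## 5 Comparison with Data

Technifermion loops may alter the couplings of $h$ to gluons and photons. We therefore use the fits in which those couplings are free parameters [14, 15]:

$$\begin{aligned}{\rm ATLAS:}&\quad c_t=0.94\pm0.11,&&|c_\tau|=0.93\pm0.07,\\ {\rm CMS:}&\quad c_t=1.01^{+0.11}_{-0.10},&&|c_\tau|=0.92\pm0.08.\end{aligned} \tag{5.1}$$

Newer combinations exist [16], but these suffice. Treating the two experiments as independent and the errors as Gaussian, we obtain $c_t=0.975\pm0.078$ and $|c_\tau|=0.926\pm0.053$, or

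$$|c_t/c_\tau|=1.05\pm0.10. \tag{5.2}$$

A bound $0\le c_t/c_\tau\le R_{max}$ requires $|c_t|-R_{max}|c_\tau|\le0$. The data give

$$|c_t|-0.45\,|c_\tau|=0.56\pm0.08,\qquad|c_t|-0.56\,|c_\tau|=0.46\pm0.08. \tag{5.3}$$

The NJL bound is violated by nearly seven standard deviations, and the weakest bound of section 4 by more than five. With the least favorable correlation between $c_t$ and $c_\tau$, these figures would be 5.5 and 4.2. Under our two assumptions, no value of $M$ between 1 TeV and the Planck scale is allowed, however finely the couplings are tuned.

We next set aside the Higgs data and the second assumption, and use only $Z$ decays. Let $f_t=v\sin\omega$. The charged component of $H$ may mix with any number of color-singlet technipions from weak doublets. Let $Z_n$ be its squared overlap with the physical state of mass $m_n$. Its squared overlap with the eaten Goldstone boson is $\sin^2\omega$. Completeness and the diagonal entry (4.9) of the mass matrix then give

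$$\sum_nZ_n=\cos^2\omega,\qquad\sum_nZ_nm_n^2=m_\pi^2\le2m_t^2. \tag{5.4}$$

At one loop, these states shift the coupling $g_L^b=-\frac12+\frac13\sin^2\theta_W$ by [17]

$$\delta g_L^b=\frac{m_t^2}{16\pi^2f_t^2}\sum_nZ_n\,F\!\left(\frac{m_n^2}{m_t^2}\right), \tag{5.5}$$

where

$$F(x)=\frac1{1-x}+\frac{x\log x}{(1-x)^2}=\int_0^1\frac{u\,du}{u+x(1-u)}.$$

The integral form shows that $F$ is decreasing and convex. Jensen's inequality and (5.4) therefore give, for any technipion spectrum,

$$\delta g_L^b\ge\frac{m_t^2}{16\pi^2v^2}\,\cot^2\!\omega\;F\!\left(\frac2{\cos^2\omega}\right). \tag{5.6}$$

The resulting shift is $\delta R_b=-0.78\,\delta g_L^b$. The measured value is $R_b=0.21629\pm0.00066$ [18], and the standard model predicts 0.2158. Ref. [5] found that top-color vector states and bottom-channel scalars do not cancel the top-pion effect. We assume that other contributions, such as $Z$–$Z'$ mixing, are not adjusted to do so.

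As in ref. [2], we take $f_t^2=N_cm_t^2L/8\pi^2$. At $M=4.5$ TeV, the best case of that paper, $\sin^2\omega=0.11$ and (5.6) gives $\delta R_b\le-0.006$. This is about ten standard deviations from the data.

The right-hand side of (5.6) decreases with $\omega$. For all $\sin^2\omega\le0.42$ it gives $\delta R_b<-0.0009$, which is excluded at 95% confidence. Hence $L>25$, and by (2.6)

$$M>10^7\ {\rm GeV},\qquad\frac{\kappa^t_{eff}-\kappa_c}{\kappa_c}<10^{-9}. \tag{5.7}$$

These limits replace the 1.4 TeV and 1% of ref. [2]. They depend exponentially on the input: allowing three standard deviations in $R_b$ relaxes the tuning to $10^{-7}$. The corrections of section 4 strengthen them. Indeed $\sin^2\omega>0.42$ means $z(m_t)>0.64$, and (4.7) then requires $M>10^9$ GeV.

Finally, the equality in (2.11) holds on both sides of the transition, so it tells us how badly (1.1) must fail. The data require $|c_t/c_\tau|>0.85$ at 95% confidence. For $M\ge1$ TeV this implies $B>\frac{17}{3}D>7m_t^2L$, or

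$$\frac{\kappa_c}{\kappa^t_{eff}}-1>6\,\frac{m_t^2L}{M^2}. \tag{5.8}$$

The top channel must be subcritical, so that the top mass would vanish if the ETC interactions were switched off.

## 6 Conclusions

We have shown that a top condensate which forms spontaneously responds too weakly to technicolor to account for the observed Higgs coupling of the top quark. The ratio $c_t/c_\tau$ is at most 0.45 in the NJL approximation, and at most 0.56 when scalar and gluon logarithms are summed. The technifermion $U(1)$ charges play no role, and raising the top-color scale does not help. If the ETC masses do not respond alike to $h$, the same bounds apply to $c_t/c_0$. Barring cancellations, $R_b$ then still requires a tuning seven orders of magnitude finer than that found in ref. [2].

These results are derived within the bubble, ladder and leading-logarithm approximations, and are not a nonperturbative theorem about the full gauge theory. The ladder bound applies at zero Higgs momentum, and we have not computed the non-logarithmic corrections to section 4. The three approximations omit different effects and give similar bounds.

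Our first assumption excludes a large coupling $|H|^2{\cal O}$ to a singlet technicolor operator. To restore $c_t=c_0=1$ in (4.3), such a term would need $v\langle0|{\cal O}|h\rangle=-(r\,m_t^2-m_h^2)$. In TC² it arises only beyond single gauge boson exchange and is suppressed by the heavy masses. It could matter if $M$ is close to the technicolor scale, or if technicolor is replaced by an elementary or strong-ETC scalar. The limit (5.7) is unaffected when $\langle{\cal O}\rangle$ is included in $\mu_H^2$.

The analysis does not cover top seesaw models [19], in which the dynamical mass is not $m_t$, or models without technicolor in which $h$ itself is the $\bar tt$ bound state [20]. Nor does it exclude a subcritical top-color interaction that satisfies (5.8). Such an interaction can amplify a top mass generated by ETC, but it cannot generate one.

## References

[1] C. T. Hill, Phys. Lett. B345 (1995) 483.

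[2] R. S. Chivukula, B. A. Dobrescu and J. Terning, Phys. Lett. B353 (1995) 289, hep-ph/9503203.

[3] K. Lane and E. Eichten, Phys. Lett. B352 (1995) 382.

[4] R. S. Chivukula and J. Terning, Phys. Lett. B385 (1996) 209; F. Braam, M. Flossdorf, R. S. Chivukula, S. Di Chiara and E. H. Simmons, Phys. Rev. D77 (2008) 055005.

[5] G. Burdman and D. Kominis, Phys. Lett. B403 (1997) 101, hep-ph/9702265.

[6] R. S. Chivukula, E. H. Simmons, B. Coleppa, H. E. Logan and A. Martin, arXiv:1108.4000; R. S. Chivukula et al., arXiv:1207.0450.

[7] J. Ellis, M. K. Gaillard and D. V. Nanopoulos, Nucl. Phys. B106 (1976) 292.

[8] A. Kocić, J. B. Kogut and M.-P. Lombardo, Nucl. Phys. B398 (1993) 376, hep-lat/9209010.

[9] A. R. Zerwekh, arXiv:0907.4690.

[10] W. A. Bardeen, C. T. Hill and M. Lindner, Phys. Rev. D41 (1990) 1647.

[11] K. Higashijima, Phys. Rev. D29 (1984) 1228; V. A. Miransky, Sov. J. Nucl. Phys. 38 (1983) 280.

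[12] R. S. Chivukula, A. G. Cohen and K. Lane, Nucl. Phys. B343 (1990) 554.

[13] H. Fukano and K. Yamawaki, arXiv:0801.3716.

[14] ATLAS Collaboration, Nature 607 (2022) 52.

[15] CMS Collaboration, Nature 607 (2022) 60.

[16] CMS Collaboration, arXiv:2602.18611; ATLAS Collaboration, arXiv:2608.07332.

[17] A. Denner, R. Guth, W. Hollik and J. H. Kühn, Z. Phys. C51 (1991) 695; H. E. Haber and H. E. Logan, Phys. Rev. D62 (2000) 015011.

[18] ALEPH, DELPHI, L3, OPAL and SLD Collaborations, Phys. Rept. 427 (2006) 257.

[19] B. A. Dobrescu and C. T. Hill, Phys. Rev. Lett. 81 (1998) 2634.

[20] C. T. Hill, arXiv:2503.21518.
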